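\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\def\smallsection#1{\smallskip\noindent\textbf{#1}.}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Sph}{{\mathbb S}^{n-1}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\tom}{\widetilde\omega}
\newcommand{\Eren}{E_N^{\mathrm{ren}}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arccosh}{arccosh}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}

\title[Sharp spectral gap in the mean-field $\mathcal O(n)$-model]{Sharp asymptotics of the spectral gap in the mean-field $\mathcal O(n)$-model}
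\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the spectral gap of the Ginzburg--Landau dynamics of the mean-field $\mathcal O(n)$-model up to a factor $1+o(1)$ as the number $N$ of spins grows. The result holds for every $n\ge1$, every temperature and every magnetic field, uniformly on compact sets of parameters. In particular, the Ising gap at the critical field closes exactly like $N^{-1/3}$. When the gap stays open, its limit is the relaxation rate of the linearized mean-field equation for $n\neq2$, but it can be strictly smaller for the XY model.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{$\mathcal O(n)$-model}
We consider $N$ spins $\sigma(1),\dots,\sigma(N)\in\Sph$ with mean $\bar\sigma$, at inverse temperature $\beta>0$ and in a magnetic field. After a rotation the field is $he_1$ with $h\ge0$. The Gibbs measure and the Dirichlet form are
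\[
d\rho\propto\exp\Big(\tfrac{\beta N}{2}|\bar\sigma|^2+Nh\langle e_1,\bar\sigma\rangle\Big)\,dS^{\otimes N},
\qquad
\cE(f)=\sum_{x=1}^N\int|\nabla_xf|^2\,d\rho .
\]
Here $dS$ is the normalized surface measure and $\nabla_x$ is the gradient in the spin $\sigma(x)$. For $n=1$ we put $\nabla_xf=f(\sigma)-f(\sigma^x)$, where $\sigma^x$ has the spin at $x$ flipped. In the normalization of Becker and Menegaki \cite{BM}, the spectral gap of the Ginzburg--Landau dynamics is
\[
\lambda_N=\frac{E_N}{\beta},\qquad E_N:=\inf_f\frac{\cE(f)}{\Var_\rho(f)} .
\]

Our answers are expressed through a single spin $\omega\in\Sph$ in a field $a\in\RR^n$. Its law is $d\mu_a=e^{\langle a,\omega\rangle-\psi(a)}dS$, where $\psi$ normalizes, and $L_a\ge0$ is the operator of the form $\mu_a(|\nabla u|^2)$ on $L^2(\mu_a)$. With $\tom=\omega-\mu_a(\omega)$ we set
\[
m(r)=\mu_{re_1}(\omega_1)=\frac{I_{n/2}(r)}{I_{n/2-1}(r)},\qquad
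M(a)=\mu_a\big(\tom\,L_a^{-1}\tom^T\big),\qquad \gamma_n=\gap(L_0).
\]
Thus $\gamma_1=4$ and $\gamma_n=n-1$ for $n\ge2$. The eigenvalues of the matrix $M(a)$ along $a$ and orthogonal to $a$ are denoted by $M_\parallel(|a|)$ and $M_\perp(|a|)$.

The \emph{renormalized potential}, the \emph{renormalized measure} on $\RR^n$ and its gap are
\[
V(a)=\frac{|a-he_1|^2}{2\beta}-\psi(a),\qquad d\nu\propto e^{-NV}da,\qquad
\Lambda_N=\inf_g\frac{\int|\nabla g|^2d\nu}{\Var_\nu(g)} .
\]
Up to a constant in $V$ and the substitution $a=\beta\varphi+he_1$, these are the objects studied in \cite{BM}. When $V$ has a unique global minimum we call it $a_*$. For $\beta>n$ and $h>0$ there are further critical points exactly when $h$ is at most the \emph{critical field}
\[
h_c(\beta)=\max_{r\ge0}\,(\beta m(r)-r).
\]
The maximum is attained at one point $r_c$, and we write $a_c=-r_ce_1$. For $n=1$ one has $h_c=\sqrt{\beta(\beta-1)}-\arccosh\sqrt\beta$.

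Finally, the linearization of the mean-field equation at a critical point $a$ of $V$ is the operator
\[
\cA_a=(1-\beta\Pi_a)L_a,\qquad \Pi_au=\langle\tom,\mu_a(\tom u)\rangle,
\]
acting on functions of one spin with $\mu_a$-mean zero. Its spectrum is real and discrete. We write $\kappa(a)$ for its lowest eigenvalue and $\vartheta(a)$ for the sum of the absolute values of its negative eigenvalues.

\subsection{State of the art and motivation}
Bauerschmidt and Bodineau \cite{BB} proved that the gap stays open for $\beta<n$; see \cite{AKV,LL} for later high-temperature results with general couplings. The range $\beta\ge n$ was treated in \cite{BM}. For $n=1$ and $\beta>1$, that paper gives the exponential rate of $\lambda_N$ for $h<h_c$, the one-sided bound $\lambda_N\ge cN^{-1/3}$ at $h=h_c$, and an open gap for $h>h_c$. For $\beta>n\ge2$ it gives $\lambda_N\asymp N^{-1}$ at $h=0$ and an open gap for $h>0$. At the critical point it gives $\lambda_N\asymp N^{-1/2}$.

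More is known for Ising spins with the usual Glauber rates. The subcritical gap and its order in the critical window at $h=0$ are in \cite{DLP}. Eyring--Kramers formulas in the double-well regime are in \cite{BEGK,BG}. The mixing time at the onset of metastability was found for the Potts model in \cite{Cuff}. For $n=2$, the linearized operator was analyzed in \cite{BGPa}, and \cite{BGPo} proves that the direction of the magnetization performs a Brownian motion on the time scale $N$. Quartic dynamical fluctuations at a mean-field critical point go back to \cite{Daw}. Such limit theorems describe typical configurations, so they do not bound the gap from below. Recent work on general mean-field systems \cite{DGPS,BBD,Mo1,Mo2} concerns the uniformity or the order of the log-Sobolev constant. To our knowledge, the leading constant of $\lambda_N$ has not been determined for $n\ge2$.

We find the leading term of $\lambda_N$ in all regimes. \emph{Throughout, the $N$-spin system has parameters $(\beta_N,h_N)$ converging to some $(\beta,h)\in(0,\infty)\times[0,\infty)$.} Constant sequences are allowed. The objects $\rho$, $\nu$, $\lambda_N$, $E_N$, $\Lambda_N$ and $V_N$ are formed with $(\beta_N,h_N)$, while $V$, $a_*$, $a_c$ and $\cA_a$ are formed with $(\beta,h)$. When $\beta>n$ and $h=h_c(\beta)$, we assume, after passing to a subsequence, that the limit
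\[
b:=\lim_{N\to\infty}\sqrt N\,\big(h_N-h_c(\beta_N)\big)\in[-\infty,\infty]
\]
exists. For constant sequences $b=0$.

For the Ising model let
\[
F_N(y)=\tfrac{1+y}2\log(1+y)+\tfrac{1-y}2\log(1-y)-\tfrac{\beta_N}2y^2-h_Ny,
\]
and let $\mathfrak e(s)>0$ be the lowest eigenvalue of $-\partial_x^2+\frac14(x^2+s)^2-x$ on $L^2(\RR)$.

\begin{theo}[Spectral gap--Ising model]\label{t:ising}
Let $n=1$ and $(\beta,h)\ne(1,0)$.
\begin{itemize}
\item[(i)] If $\beta>1$ and $h<h_c$, let $y_1<y_2<y_3$ be the zeros of $F_N'$. Then
\[
\lambda_N\sim\frac{2\sqrt{(1-\beta(1-y_1^2))(\beta(1-y_2^2)-1)}}{\pi\beta(1-y_2^2)}
\big(1+e^{-N(F_N(y_1)-F_N(y_3))}\big)\,e^{-N(F_N(y_2)-F_N(y_1))}.
\]
\item[(ii)] Let $\beta>1$ and $h=h_c$. If $b>0$, then $\beta\lambda_N\to\min\{\kappa(a_*),b^2\}$. If $b\le0$, then $\lambda_N\sim4\beta\Lambda_N/N$. If $N^{2/3}(h_N-h_c(\beta_N))\to\beta^{1/2}(\beta-1)^{1/6}s$ with $s\in\RR$, then
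\[
\lambda_N\sim4\,\mathfrak e(s)\,(\beta-1)^{1/3}N^{-1/3}.
\]
\item[(iii)] In all other cases $\beta\lambda_N\to\kappa(a_*)=4(\cosh^2a_*-\beta)$.
\end{itemize}
\end{theo}

The case $s=0$ of (ii) shows that the lower bound of \cite{BM} at the critical field has the right order. Part (i) adapts a known formula to the present rates and is included for completeness.

In a multi-component system at low temperature and vanishing field, the magnetization relaxes like one slow spin.

\begin{theo}[Spectral gap--Supercritical $\mathcal O(n)$-models, vanishing field]\label{t:gold}
Let $\beta>n\ge2$ and $h=0$. Let $r>0$ solve $r=\beta m(r)$, and put $t_N=Nh_Nr/\beta$. Then
\[
\lambda_N\sim\frac{\gap(L_{t_Ne_1})}{\beta r^2M_\perp(r)\,N}.
\]
In particular, if $h_N=0$ then $N\lambda_N\to(n-1)/(\beta r^2M_\perp(r))$.
\end{theo}

For $n=2$ one has $r^2M_\perp(r)=1-I_0(r)^{-2}$, in agreement with the diffusion coefficient of \cite{BGPo}. In the next theorem the gap stays open, and every critical point of $V$ competes for its limit.

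\begin{theo}[Spectral gap--Multi-component models with an open gap]\label{t:open}
Let $n\ge2$, and let $h>0$ or $\beta<n$. Then
\begin{equation}\label{e:limit}
\beta\lambda_N\to\min\big(\{\kappa(a_*)\}\cup\{\vartheta(a):\nabla V(a)=0,\ a\ne a_*\}\big)>0 ,
\end{equation}
where, if $\beta>n$ and $h=h_c$, the number $\vartheta(a_c)$ is replaced by $\vartheta(a_c)+b_+^2/(4\beta^2M_\parallel(r_c))$. Moreover:
\begin{itemize}
\item[(i)] For $h=0$ and $\beta<n$ the limit is $(n-1)(1-\beta/n)$.
\item[(ii)] For $n\ge3$ the limit is always $\kappa(a_*)$.
\item[(iii)] For $n=2$, all large $\beta$ and constant parameters with $\beta/2\le h\le h_c$, the limit is strictly smaller than $\kappa(a_*)$. It is then discontinuous in $h$ at $h_c$.
\end{itemize}
\end{theo}

In (iii) the gap is set by a saddle point whose neighbourhood has exponentially small Gibbs measure. Hence it cannot be read off from the fluctuations around equilibrium, although the free energy has only one local minimum.

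For the critical point, let $\mathfrak e_n(\tau,\eta)$ be the gap of the form $\int|\nabla g|^2$ for the probability measure on $\RR^n$ with density proportional to $\exp(-\frac14|x|^4+\frac\tau2|x|^2+\eta x_1)$.

\begin{theo}[Spectral gap--Critical $\mathcal O(n)$-models]\label{t:crit}
Let $n\ge1$ and $(\beta,h)=(n,0)$. Then $\lambda_N\sim\gamma_n\Lambda_N/N$. If
\[
n^{-1}(n+2)^{1/2}N^{1/2}(\beta_N-n)\to\tau\in\RR,\qquad n^{-1/2}(n+2)^{1/4}N^{3/4}h_N\to\eta\in\RR,
\]
then
\[
\lambda_N\sim\frac{\gamma_n\,\mathfrak e_n(\tau,\eta)}{n\sqrt{n+2}}\,N^{-1/2}.
\]
\end{theo}

The four theorems exhaust all limits $(\beta,h)$. By compactness, they determine $\lambda_N$ up to a factor $1+o(1)$ uniformly on compact sets of parameters. The answer is explicit for all fixed parameters. For sequences that approach the critical point or the Ising critical field from outside the scaling windows, it may be given only through the $n$-dimensional eigenvalue $\Lambda_N$. We do not study log-Sobolev constants, nor the gap restricted to radial functions that is also considered in \cite{BM}.

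We use the one-step renormalization of \cite{BB,BM}. To keep the constant, we replace its covariance estimate by an optimal one, and we reverse that estimate with a corrector as in homogenization theory. This gives the leading term only when the relevant curvature of $V$ is small or positive. At saddle points we work with the $N$-spin generator itself. The form of \eqref{e:limit} is that of the harmonic approximation for Witten Laplacians \cite{Si,CFKS}, which \cite{BM} applies to the renormalized operator. It is also analogous to the Bogoliubov approximation for Bose gases \cite{LNSS,NS}.

\subsection{Organization of the article}
\begin{itemize}
\item Section \ref{s:model} describes the critical points and the linearized operator.
\item Section \ref{s:ren} compares the full and the renormalized Dirichlet forms.
\item Section \ref{s:ising} proves Theorem \ref{t:ising}.
\item Section \ref{s:multi} proves Theorems \ref{t:gold} and \ref{t:open}.
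\item Section \ref{s:crit} proves Theorem \ref{t:crit}.
\item The appendix contains two estimates for a single spin.
\end{itemize}

\smallsection{Notation}
We write $x_N\sim y_N$ if $x_N/y_N\to1$, and $b_+=\max(b,0)$. Constants $c,C>0$ do not depend on $N$, and estimates hold for large $N$. Dependence on a small parameter $\delta$ is shown by a subscript. For a function $v$ of one spin, $\bar v=N^{-1}\sum_xv(\sigma(x))$. The local field is $\hat a=\beta_N\bar\sigma+h_Ne_1$, and $\|f\|$ is the norm of $L^2(\rho)$. Gradients on $\Sph$ are viewed as vectors in $\RR^n$.

\section{The mean-field $\mathcal O(n)$-model}\label{s:model}

The function $m$ is odd and increasing, and $m''<0$ on $(0,\infty)$ \cite[Theorem D.2]{DLS}. It satisfies
\begin{equation}\label{e:m}
m'=1-m^2-\frac{(n-1)m}{r},\qquad m(r)=\frac rn-\frac{r^3}{n^2(n+2)}+O(r^5).
\end{equation}
The covariance matrix $\Sigma(a)=\nabla^2\psi(a)$ of $\mu_a$ has the eigenvalue $m'(r)$ along $a$ and $m(r)/r$ orthogonal to $a$, where $r=|a|$. By concavity $m'(r)\le m(r)/r\le1/n$. Note that $\nabla^2V=\beta^{-1}-\Sigma$.

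\begin{lemm}\label{l:spin}
\emph{(a)} For all $a$ we have $\gap(L_a)\ge\gamma_n$. Consequently $A(a):=M(a)^{-1}\ge A(0)=n\gamma_n$. For $n=1$, $A(a)=4\cosh^4a$.

\emph{(b)} Let $n\ge2$, let $t_j\to\infty$, and let $\Theta_j$ converge to the identity in $C^2([-1,1])$. The gap of the measure proportional to $e^{t_j\Theta_j(\omega_1)}dS$ is at least $(1-o(1))t_j$. Moreover $\gap(L_{te_1})\sim t$ as $t\to\infty$.
\end{lemm}

The proof is in the appendix. The concavity of $m$ gives the following list of critical points of $V$.
\begin{itemize}
\item If $h=0$ and $\beta\le n$, the origin is the only critical point. It is nondegenerate for $\beta<n$.
\item If $h=0$ and $\beta>n$, the origin is a nondegenerate maximum. The other critical points form the sphere of radius $r=\beta m(r)$, and $\beta m'(r)<1$.
\item If $h>0$, the critical points are $se_1$ with $s-\beta m(s)=h$, so that
\begin{equation}\label{e:trans}
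1-\beta m(s)/s=h/s .
\end{equation}
Exactly one has $s>0$, and it is the nondegenerate global minimum $a_*$. The others are $-re_1$ with $\beta m(r)-r=h$, and they satisfy $r<|a_*|$. There are none if $\beta\le n$ or $h>h_c$. For $h<h_c$ there are two nondegenerate ones, with $r_1>r_c>r_2$ and $\beta m'(r_1)<1<\beta m'(r_2)$. For $h=h_c$ there is only $a_c$, and $\beta m'(r_c)=1$.
\end{itemize}

We have
\begin{equation}\label{e:Aform}
\mu_a\langle\nabla u,\nabla\cA_av\rangle=\mu_a\big(L_au\,(1-\beta\Pi_a)L_av\big).
\end{equation}
So $\cA_a$ is self-adjoint for the \emph{Dirichlet inner product} $\mu_a\langle\nabla u,\nabla v\rangle$, with compact resolvent and $\kappa(a)\le\gap(L_a)$. The nonzero eigenvalues of $\Pi_a$ are those of $\Sigma(a)$. Hence $\cA_a$ has as many negative eigenvalues, and as many zero eigenvalues, as $\nabla^2V(a)$.

Let $n\ge2$. Then $L_a=-\Delta-\langle a,\nabla\rangle$ and $\mu_a(\tom L_au)=\mu_a(\nabla u)$. At a critical point $a=-re_1$ with $h>0$, identity \eqref{e:trans} shows that there is a unique $k>0$ with
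\begin{equation}\label{e:k}
\beta\,\mu_a\big(\omega_2\,L_a(L_a+k)^{-1}\omega_2\big)=1 .
\end{equation}
The \emph{transverse modes} $(L_a+k)^{-1}\omega_j$, $2\le j\le n$, are eigenfunctions of $\cA_a$ with eigenvalue $-k$. At $-r_1e_1$ and at $a_c$ they account for all negative eigenvalues. At $a_c$ the kernel is spanned by $u_0=L_a^{-1}\tom_1$, and $\mu_a(|\nabla u_0|^2)=M_\parallel(r_c)$. The generator of $\cE$ is $\cL=\sum_x(\Delta_x+\langle\hat a,\nabla_x\rangle)$.

\section{Renormalized measure and mathematical preliminaries}\label{s:ren}

\subsection{Standard tools}
Consider a measure $e^{-W}d\mathrm{vol}$ on a manifold, with generator $\cL=\Delta-\langle\nabla W,\nabla\rangle$. Expanding $\int|\nabla f+f\nabla\Phi|^2\ge0$ gives the Hardy inequality
\begin{equation}\label{e:hardy}
\int|\nabla f|^2\ge\int f^2\,(\cL\Phi-|\nabla\Phi|^2).
\end{equation}
For $\Phi=-\theta W$ the bracket is $\theta(1-\theta)|\nabla W|^2-\theta\Delta W$. If $\sum\chi_i^2=1$, the IMS formula reads
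\begin{equation}\label{e:ims}
\int|\nabla f|^2=\sum_i\int|\nabla(\chi_if)|^2-\int f^2\sum_i|\nabla\chi_i|^2 .
\end{equation}
On a Euclidean ball where $\nabla^2W>0$, the Brascamp--Lieb inequality \cite{BL} states that $\Var g\le\EE\langle\nabla g,(\nabla^2W)^{-1}\nabla g\rangle$. On a convex spherical cap where $\nabla^2W\ge c>0$, the Bakry--\'Emery criterion \cite{BGL} gives a gap of at least $c$.

\begin{lemm}\label{l:schr}
Let continuous potentials $Q_N$ converge to $Q$ locally uniformly on $\RR^d$, and suppose that $\lim_{R\to\infty}\liminf_N\inf_{|x|\ge R}Q_N=\infty$. Then each min-max value of $-\Delta+Q_N$ converges to the corresponding eigenvalue of $-\Delta+Q$.
\end{lemm}
\begin{proof}
Trial spaces in $C_c^\infty$ give the upper bound. Normalized sequences of bounded energy are tight and bounded in $H^1$, hence precompact in $L^2$. The energy is lower semicontinuous along them, which gives the lower bound.
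\end{proof}

\begin{lemm}\label{l:flat}
If $a_N\to a$, $\sqrt N\,\nabla V_N(a_N)\to0$ and $\nabla^2V(a)=0$, then $\Lambda_N=o(N)$.
\end{lemm}
\begin{proof}
In the variable $\sqrt N(\cdot-a_N)$, the density of $\nu$ is asymptotically constant on compact sets. Apply the min-max principle to two wide bump functions with disjoint supports.
\end{proof}

\subsection{Comparison of the two Dirichlet forms}
Consider the joint law of $(a,\sigma)$ proportional to
\[
\exp\Big(-\frac{N|a-h_Ne_1|^2}{2\beta_N}+N\langle a,\bar\sigma\rangle\Big)\,da\,dS^{\otimes N}.
\]
Its marginals are $\nu$ and $\rho$. Given $a$, the spins are independent with law $\mu_a$. Given $\sigma$, the field $a$ is Gaussian with mean $\hat a$ and covariance $\beta_N/N$. We write $\cE_a$ and $\Var_a$ for the Dirichlet form and the variance of $\mu_a^{\otimes N}$, so that $\cE=\int\cE_a\,d\nu$.

\begin{lemm}\label{l:prod}
Let $0\le z<\gap(L_a)$ and $M_z(a)=\mu_a(\tom(L_a-z)^{-1}\tom^T)$. For $g(a)=\mu_a^{\otimes N}(f)$,
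\[
\cE_a(f)-z\Var_a(f)\ge N^{-1}\langle\nabla g(a),M_z(a)^{-1}\nabla g(a)\rangle .
\]
\end{lemm}
\begin{proof}
For $p\in\RR^n$ we have $\langle p,\nabla g\rangle=\Cov_a(f,\sum_x\langle p,\sigma(x)\rangle)$. The operator of $\cE_a$ has the same gap as $L_a$ and acts termwise on sums of one-spin functions. The Cauchy--Schwarz inequality for the positive form $\cE_a-z\Var_a$ therefore gives
\[
\langle p,\nabla g\rangle^2\le(\cE_a(f)-z\Var_a(f))\,N\langle p,M_zp\rangle .
\]
Take $p=M_z^{-1}\nabla g$.
\end{proof}

Define
\[
\cD(g)=\frac1N\int\langle\nabla g,A\nabla g\rangle\,d\nu,\qquad \Eren=\inf_g\frac{\cD(g)}{\Var_\nu(g)},
\]
where the infimum is over bounded smooth functions.

\begin{prop}\label{p:comp}
\emph{(a)} For all $n\ge1$ we have $1/E_N\le1/\gamma_n+1/\Eren$.

\emph{(b)} Let $n\ge2$ and $R>0$. For smooth $g$ with $g,\nabla g,\nabla^2g\in L^2(\nu)$, put
\[
\varepsilon(g)^2=\frac1N\int_{|a|\ge R}|\nabla g|^2d\nu+\frac1{N^2}\int(|\nabla g|^2+|\nabla^2g|^2)\,d\nu .
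\]
There are a function $f$ of the spins and a constant $C_R$ such that
\[
\cE(f)^{1/2}\le\Big(\frac1N\int_{|a|\le2R}\langle\nabla g,A\nabla g\rangle d\nu\Big)^{1/2}+C_R\,\varepsilon(g),\qquad
\Var_\rho f\ge\Var_\nu g-C_R\,\varepsilon(g)^2 .
\]
\end{prop}
\begin{proof}
(a) With $g(a)=\mu_a^{\otimes N}(f)$ we have $\Var_\rho f=\int\Var_af\,d\nu+\Var_\nu g$. The first term is at most $\cE(f)/\gamma_n$. By Lemma \ref{l:prod} with $z=0$, the second is at most $\cE(f)/\Eren$.

(b) The vector-valued function $U_a=A(a)L_a^{-1}\tom$ depends smoothly on $(a,\omega)$. It satisfies
\[
\mu_a(U_a)=0,\qquad \mu_a(U_a\tom^T)=\mathrm{id},\qquad \mu_a(|\nabla\langle p,U_a\rangle|^2)=\langle p,A(a)p\rangle .
\]
Differentiating the first identity gives $\mu_a(\partial_{a_i}U_a)=-e_i$. Take a smooth cutoff $0\le\chi\le1$ that equals one for $|a|\le R$ and vanishes for $|a|\ge2R$. Set
\[
G(a,\sigma)=g(a)+\chi(a)\langle\nabla g(a),\overline{U_a}\rangle,\qquad f(\sigma)=\EE[G\mid\sigma].
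\]
Given $a$, the spins are independent. Hence $\EE[G\mid a]=g$ and
\[
\EE\Big[\sum_x|\nabla_xG|^2\Bigm| a\Big]=\frac{\chi^2}N\langle\nabla g,A\nabla g\rangle,\qquad \EE[\nabla_aG\mid a]=(1-\chi)\nabla g .
\]
The conditional variance of $\nabla_aG$ is at most $C_R(|\nabla g|^2+|\nabla^2g|^2)/N$. Thus $\EE|\nabla_aG|^2\le C_RN\varepsilon(g)^2$.

Given $\sigma$, the field $a$ is $\hat a$ plus an independent Gaussian. Therefore
\[
\nabla_xf=\EE\big[\nabla_xG+\tfrac{\beta_N}NP_x\nabla_aG\bigm|\sigma\big],
\]
where $P_x$ projects onto the tangent space at $\sigma(x)$. The inequalities of Jensen and Minkowski give the first claim. By the Gaussian Poincar\'e inequality,
\[
\Var_\rho f=\Var G-\EE\Var(G\mid\sigma)\ge\Var_\nu g-\tfrac{\beta_N}N\EE|\nabla_aG|^2 .\qedhere
\]
\end{proof}

\section{The mean-field Ising model}\label{s:ising}

We first reduce to the magnetization, by the argument of \cite{Na} and \cite[Proposition 3.9]{DLP}. The dynamics flips $\sigma(x)$ at rate $1+\rho(\sigma^x)/\rho(\sigma)$. These rates are attractive, so the semigroup $T_t$ preserves increasing functions. Increasing functions span $L^2(\rho)$, so one of them, $\phi$, has a nonzero projection onto the eigenspace of $E_N$. This projection equals $\lim_{t\to\infty}e^{tE_N}T_t(\phi-\rho(\phi))$ and is therefore increasing. It takes different values at the two constant configurations, so its average over permutations is a nonzero eigenfunction.

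Thus $E_N$ is the gap on functions of the number $k$ of plus spins. Let $\pi_k$ be the law of $k$ and put $z_k=(2k+1-N)/N$. The birth and death rates are
\[
p_k=(N-k)\big(1+e^{2(\beta_Nz_k+h_N)}\big),\qquad q_{k+1}=(k+1)\big(1+e^{-2(\beta_Nz_k+h_N)}\big),
\]
and
\[
\cE(g)=\sum_{k=0}^{N-1}c_k(g_{k+1}-g_k)^2,\qquad c_k=\pi_kp_k=(N-k)\pi_k+(k+1)\pi_{k+1}.
\]
The zeros $y$ of $F_N'$ correspond to the critical points $a$ of $V_N$ through $y=\tanh a$. At these points $F_N''(y)=\cosh^2a-\beta_N$.

\subsection{Weak magnetic fields}
\begin{proof}[Proof of Theorem \ref{t:ising}(i)]
Let $P_k=\pi_0+\dots+\pi_k$ and $d_k=g_{k+1}-g_k$. Then
\[
\Var g=\sum_{j,k}P_{\min(j,k)}(1-P_{\max(j,k)})d_jd_k\le\Big(\sum_k\sqrt{P_k(1-P_k)}\,|d_k|\Big)^2 .
\]
Let $I$ be the set of $k$ with $|2k/N-1-y_2|\le\delta$, for a small fixed $\delta$. The choice $d_k=\mathbf 1_I(k)/c_k$ and the Cauchy--Schwarz inequality give
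\begin{equation}\label{e:EK}
\min_IP_k\,\min_I(1-P_k)\sum_{k\in I}\frac1{c_k}\le\frac1{E_N}\le\sum_k\frac{P_k(1-P_k)}{c_k}.
\end{equation}
By Stirling's formula, $\pi_k\sim Z_N^{-1}(1-y^2)^{-1/2}e^{-NF_N(y)}$ at $y=2k/N-1$, locally uniformly in $(-1,1)$. Up to polynomial factors, $\pi_k$ and $c_k$ equal $Z_N^{-1}e^{-NF_N(y)}$ for all $k$. Up to such factors, the $k$-th term on the right of \eqref{e:EK} is at most $\exp(N(F_N(y)-F_N(y_1))_+)$ for $y\in[y_1,y_3]$, and at most one otherwise. So the terms outside $I$ are negligible.

On $I$ we have $P_k\sim w_1$ and $1-P_k\sim w_3$ uniformly, where Laplace's method gives
\[
w_i=\frac{N e^{-NF_N(y_i)}}{2Z_N\sqrt{1-y_i^2}}\sqrt{\frac{2\pi}{NF_N''(y_i)}} .
\]
Since $c_k\asymp N\pi_k$ on $I$, and $c_k\sim N\pi_k$ as $y\to y_2$, it also gives
\[
\sum_{k\in I}\frac1{c_k}\sim\frac{Z_N\sqrt{1-y_2^2}}2\,e^{NF_N(y_2)}\sqrt{\frac{2\pi}{N|F_N''(y_2)|}} .
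\]
Both sides of \eqref{e:EK} are therefore asymptotic to $w_1w_3\sum_I1/c_k$. Finally,
\[
1/w_3\sim1+w_1/w_3\sim1+e^{-N(F_N(y_1)-F_N(y_3))}.
\]
Indeed, for $h=0$ the prefactors of $w_1$ and $w_3$ are asymptotically equal, and for $h>0$ the ratio is exponentially small. Inserting $F_N''=(1-y^2)^{-1}-\beta_N$ gives the formula.
\end{proof}

\subsection{Strong magnetic fields and high temperature}
\begin{proof}[Proof of Theorem \ref{t:ising}(iii), and of (ii) for $b>0$]
With $\phi_k=\sqrt{\pi_k}g_k$ we have $\cE(g)=|D\phi|^2$, where $(D\phi)_k=\sqrt{q_{k+1}}\phi_{k+1}-\sqrt{p_k}\phi_k$. Thus $E_N$ is the lowest eigenvalue of the $N\times N$ matrix $J=DD^T$. Its diagonal entries are $p_k+q_{k+1}$, and its off-diagonal entries are $-j_{k+1}$, where $j_k=\sqrt{p_kq_k}$. Hence
\begin{equation}\label{e:J}
\langle\phi,J\phi\rangle=\sum_kj_{k+1}(\phi_{k+1}-\phi_k)^2+\sum_kU_k\phi_k^2,\qquad
\langle\phi,J\phi\rangle\ge\sum_kR_k\phi_k^2,
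\end{equation}
with $U_k=p_k+q_{k+1}-j_k-j_{k+1}$ and $R_k=p_k-p_{k+1}+q_{k+1}-q_k$. The inequality follows from $2j_k\phi_{k-1}\phi_k\le p_k\phi_{k-1}^2+q_k\phi_k^2$.

Up to bounded smooth terms, $p_k=Np(z_k)$ and $q_{k+1}=Nq(z_k)$, where
\[
p(y)=\tfrac{1-y}2\big(1+e^{2(\beta_Ny+h_N)}\big),\qquad q(y)=\tfrac{1+y}2\big(1+e^{-2(\beta_Ny+h_N)}\big).
\]
We have $q/p=e^{2F_N'}$, and $p=q=1$ where $F_N'=0$. Also
\[
U_k=(\sqrt{p_k}-\sqrt{q_{k+1}})^2+\sqrt{p_k}(\sqrt{q_{k+1}}-\sqrt{q_k})+\sqrt{q_{k+1}}(\sqrt{p_k}-\sqrt{p_{k+1}}).
\]
Evaluate $F_N$ at $z_k$ and put $\epsilon_k=|F_N'|+1/N$. On compact subsets of $(-1,1)$, Taylor expansion gives
\begin{equation}\label{e:U}
\begin{gathered}
j_k=N(1+O(\epsilon_k)),\qquad R_k=4F_N''+O(\epsilon_k),\\
U_k=N(F_N')^2(1+O(\epsilon_k))+2F_N''+O(\epsilon_k).
\end{gathered}
\end{equation}
Moreover $R_k$ is uniformly bounded, and $U_k\ge c_\delta N$ wherever $|F_N'|\ge\delta$. Near $\pm1$ the last bound holds because $p_k+q_{k+1}\ge N$ while $j_k/N$ is small.

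Let $y_*=\tanh a_*$. In case (iii), $F_N'$ is bounded away from zero outside any neighbourhood of $y_*$. By \eqref{e:J}, for $0<\theta<1$,
\[
\liminf E_N\ge\liminf\min_k\big((1-\theta)R_k+\theta U_k\big)\ge(4-2\theta)(\cosh^2a_*-\beta).
\]
Let $\theta\to0$. For the upper bound take $\phi_k=G(\sqrt N(z_k-y_N))$, where $G\in C_c^\infty(\RR)$ and $y_N\to y_*$ is the zero of $F_N'$. By \eqref{e:U}, the Rayleigh quotient tends to that of $-4\partial_x^2+\alpha^2x^2+2\alpha$ with $\alpha=\cosh^2a_*-\beta$. The lowest eigenvalue of this operator is $4\alpha=\kappa(a_*)$.

In case (ii) with $b>0$, separate $y_*$ from $y_c=\tanh a_c$ by a smooth quadratic partition of unity. Since $j_k=O(N)$ and the mesh is $2/N$, the localization error for $J$ is $O(1/N)$. The part containing $y_*$ is bounded below as before. For $y<0$ we have $-F_N'(y)\ge h_N-h_c(\beta_N)$, and $F_N''=O(\delta)$ within distance $\delta$ of $y_c$. So \eqref{e:U} shows that the minimum of $U_k$ over the other part has lower limit at least $b^2$. If $b<\infty$, trial vectors as above, centred at the negative zero of $F_N''$, lead to the operator $-4\partial_x^2+b^2$. This gives the matching upper bound.
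\end{proof}

\subsection{Critical magnetic fields}
The next proposition also covers the critical point, where we put $a_c=0$.

\begin{prop}\label{p:deg1}
Let $n=1$. Suppose that $(\beta,h)=(1,0)$, or that $\beta>1$, $h=h_c$ and $b\le0$. Then $\Lambda_N=o(N)$ and $E_N\sim4\beta^2\Lambda_N/N$.
\end{prop}
\begin{proof}
Lemma \ref{l:flat} applies. Take for $a_N$ a critical point of $V_N$ converging to $a_c$ if there is one, and otherwise the inflection point near $a_c$. Thus $\Lambda_N=o(N)$.

Let $B\ge1$ be smooth and bounded. Let $\Lambda_N^B=o(N)$ be the gap of the form $\int B(g')^2d\nu$, with eigenfunction $g$. We claim that
\begin{equation}\label{e:conc}
\int\varphi_N\,(g')^2d\nu=(\varphi(a_c)+o(1))\int(g')^2d\nu
\end{equation}
whenever $\varphi_N\to\varphi$ locally uniformly, $\varphi$ is continuous, and $|\varphi_N|\le Ce^{C|a|}$.

Differentiating the eigenvalue equation shows that $w=Bg'e^{-NV_N/2}\in L^2(\RR)$ solves
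\[
w''=NQ_Nw,\qquad Q_N=\tfrac N4(V_N')^2+\tfrac12V_N''-\frac{\Lambda_N^B}{NB}.
\]
As $Q_N$ tends to infinity at infinity, $w$ decays faster than any exponential. Multiplying by $e^{2K|a|}w$ and integrating gives $\int(NQ_N-K^2)e^{2K|a|}w^2\le0$. Any zero of $V'$ other than $a_c$ is a nondegenerate minimum, and $V''(a_c)=0$. So for each small $\delta$ and large $N$ we have $Q_N\ge-C\delta$ on $|a-a_c|\le\delta$ and $Q_N\ge c$ elsewhere, with $c,C$ independent of $\delta$. Hence
\[
\int_{|a-a_c|>\delta}e^{2K|a|}w^2\le C_K\,\delta\int w^2 .
\]
This proves \eqref{e:conc}.

Since $\cosh^2a_c=\beta$, we have $A(a_c)=4\beta^2$. Choose $B\le A$ with $B=A$ near $a_c$. By \eqref{e:conc}, $N\Eren\ge\Lambda_N^B\ge(4\beta^2-o(1))\Lambda_N$. Proposition \ref{p:comp}(a) gives the lower bound on $E_N$.

For the upper bound take $B=1$ and $f=\EE[g(a)\mid\sigma]$. Flipping $\sigma(x)$ shifts the conditional law of $a$ by $-2\beta_N\sigma(x)/N$. By Jensen's inequality,
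\[
\int|\nabla_xf|^2d\rho\le\frac{4\beta_N^2}{N^2}\int_0^1\EE\,g'\Big(a-\frac{2u\beta_N\sigma(x)}N\Big)^2du .
\]
Such a shift changes the logarithm of the joint density of $(a,\sigma(x))$ by at most $2\beta_N|V_N'|+C/N$. Since $V'(a_c)=0$, \eqref{e:conc} yields $\cE(f)\le(4\beta^2+o(1))N^{-1}\int(g')^2d\nu$. The Gaussian Poincar\'e inequality gives $\Var_\rho f\ge(1-\beta_N\Lambda_N/N)\Var_\nu g$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:ising}(ii)]
It remains to compute $\Lambda_N$ in the window. The substitution $w=g'e^{-NV_N/2}$ identifies $\Lambda_N$ with the lowest eigenvalue of $-\partial_a^2+\frac{N^2}4(V_N')^2+\frac N2V_N''$. At $a_N=-\arccosh\sqrt{\beta_N}$ we have
\[
V_N'=-\frac{h_N-h_c(\beta_N)}{\beta_N},\qquad V_N''=0,\qquad V_N'''\to-\frac{2\sqrt{\beta-1}}{\beta^{3/2}} .
\]
Put $a=a_N+\ell x$ with $\ell=\beta^{1/2}(\beta-1)^{-1/6}N^{-1/3}$. Then $N\ell V_N'\to-(x^2+s)$ in $C^1_{\rm loc}$, so the rescaled potential converges locally uniformly to $\frac14(x^2+s)^2-x$. It is at least $cx^4-C$ for $|\ell x|\le\delta$, and at least $cN\ell^2\to\infty$ elsewhere. Lemma \ref{l:schr} gives $\Lambda_N\sim\ell^{-2}\mathfrak e(s)$, and Proposition \ref{p:deg1} gives the formula for $\lambda_N$.

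As in \cite{BM}, $\mathfrak e(s)>0$ because the limiting operator is $T^*T$ with $T=\partial_x+\frac12(x^2+s)$, and $T$ has no square integrable null vector.
\end{proof}

\section{Multi-component $\mathcal O(n)$-models}\label{s:multi}

In this section $n\ge2$.

\subsection{Vanishing magnetic field}
\begin{proof}[Proof of Theorem \ref{t:gold}]
By passing to subsequences we may assume that $t_N\to t\in[0,\infty]$. Put $G_N=\gap(L_{t_Ne_1})$ and $K=r^2M_\perp(r)$. By Lemma \ref{l:spin}, $n-1\le G_N=o(N)$. Write $a=\varrho\omega$ with $\varrho=|a|$. Under $\nu$ we have $\varrho\to r$ in probability. Given $\varrho$, the direction $\omega$ has law $\mu_{\tilde te_1}$ with $\tilde t=Nh_N\varrho/\beta_N$.

\emph{Upper bound.} Let $g=\chi(\varrho)u(\omega)$, where $\chi\in C_c^\infty(0,\infty)$ equals one near $r$. If $t<\infty$, let $u$ be a normalized eigenfunction for the gap of $L_{te_1}$. Then $\Var_\nu g\to1$ and $N\cD(g)\to\gap(L_{te_1})/K$. If $t=\infty$, let $u=\omega_2$. Then $\Var_\nu g\sim1/t_N$ and $N\cD(g)\to1/K$. In both cases $\varepsilon(g)=O(1/N)$ for large $R$. Proposition \ref{p:comp}(b) gives $E_N\le(1+o(1))G_N/(KN)$.

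\emph{Lower bound.} Let $\Omega=\{|\varrho-r|\le\delta\}$, so that $\nu(\Omega)\to1$. Let $g$ satisfy $\int_\Omega g\,d\nu=0$ and $\int g^2d\nu=1$. By Proposition \ref{p:comp}(a), it suffices to prove $N\cD(g)\ge(1-C\delta)G_N/K$. We may thus assume $N\cD(g)\le G_N/K$, and then $\int|\nabla g|^2d\nu=o(N)$.

On $\{|\varrho-r|\ge\delta/2\}$ we have $\frac{N^2}4|\nabla V_N|^2-\frac N2\Delta V_N\ge c_\delta N$. Indeed, $\Delta V<0$ near the origin, and $|\nabla V|$ is bounded below on the rest of this set. Applying \eqref{e:hardy} to $g$ times a cutoff gives
\[
\int_{\Omega^c}g^2d\nu\le\frac{C_\delta}N\int(|\nabla g|^2+g^2)\,d\nu=o(1).
\]

Now condition on $\Omega$. We use the two-scale argument of \cite{GOVW}. Given $\omega$, the law of $\varrho$ has a potential with second derivative at least $cN$, so
\begin{equation}\label{e:rad}
\Var(g\mid\omega)\le\frac CN\,\EE[(\partial_\varrho g)^2\mid\omega],\qquad \Var(\varrho\mid\omega)\le\frac CN .
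\end{equation}
Hence $\tilde g(\omega)=\EE[g\mid\omega]$ has variance $1-o(1)$. The law of $\omega$ has a density $e^{\Phi_N(\omega_1)}$ with, uniformly in $\omega$,
\[
\Phi_N'=\frac{Nh_N}{\beta_N}\EE[\varrho\mid\omega]=(1+o(1))t_N,\qquad
\Phi_N''=\Big(\frac{Nh_N}{\beta_N}\Big)^2\Var(\varrho\mid\omega)=O(h_Nt_N).
\]
Its gap is at least $(1-o(1))G_N$. For $t<\infty$ this holds because its density with respect to $\mu_{t_Ne_1}$ tends to one uniformly. For $t=\infty$ it is Lemma \ref{l:spin}(b). Next,
\[
\nabla\tilde g=\EE[\nabla_\omega g\mid\omega]+\frac{Nh_N}{\beta_N}\Cov(g,\varrho\mid\omega)\nabla\omega_1 .
\]
By \eqref{e:rad}, the last term is $O(h_N)\,\EE[(\partial_\varrho g)^2\mid\omega]^{1/2}$. On $\Omega$ we have
\[
\langle\nabla g,A\nabla g\rangle\ge c(\partial_\varrho g)^2+(1-C\delta)|\nabla_\omega g|^2/K .
\]
Since $h_N\to0$, we obtain $(1-o(1))G_N\le\EE|\nabla\tilde g|^2\le(1+C\delta)KN\cD(g)$.
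\end{proof}

For $n=2$ and $\omega=(\cos\theta,\sin\theta)$, the solution of $L_{re_1}u=\sin\theta$ has $u'=r^{-1}(1-e^{-r\cos\theta}/I_0(r))$. This gives $r^2M_\perp(r)=r^2\mu_{re_1}((u')^2)=1-I_0(r)^{-2}$, as stated in the introduction.

\subsection{The open gap: lower bound}
Assume the hypotheses of Theorem \ref{t:open}. We first show that functions of bounded energy live on configurations close to local equilibrium. For a smooth function $v$ on $\Sph$ put
\[
Z_v=\bar v-\mu_{\hat a}(v).
\]
For the vector of coordinate functions this gives $Z_\omega=\nabla V_N(\hat a)$.

\begin{lemm}\label{l:apriori}
For all $f$ we have $N\int f^2Z_v^2\,d\rho\le C_v(\cE(f)+\|f\|^2)$.
\end{lemm}
\begin{proof}
The function $w_a=L_a^{-1}(v-\mu_a(v))$ is smooth in $(a,\omega)$, and $\hat a$ ranges over a bounded set. Consider the vector field $Y$ on $(\Sph)^N$ with components $Y_x=(\nabla w_a)(\sigma(x))|_{a=\hat a}$. Since $\nabla_x\hat a=O(1/N)$, its divergence with respect to $\rho$ is $-NZ_v+O(1)$. Also $|Y|\le C\sqrt N$ and $|\nabla Z_v|\le C/\sqrt N$. Integration by parts gives
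\[
N\|fZ_v\|^2\le\int\langle Y,\nabla(f^2Z_v)\rangle\,d\rho+C\|f\|^2\le C\sqrt N\,\|fZ_v\|\,\cE(f)^{1/2}+C\|f\|^2 .\qedhere
\]
\end{proof}

For each critical point $a\ne a_*$, choose eigenfunctions $u_j$ for the negative eigenvalues $-k_j$ of $\cA_a$, orthonormal in the Dirichlet inner product. At $a_c$ take the normalized transverse modes, and add $u_0$ to the list. Let $\mathcal V$ be the finite set consisting of the coordinates $\omega_i$, all these eigenfunctions, the components of their gradients, and the scalar products of their gradients. Put
\[
Z=(Z_v)_{v\in\mathcal V},\qquad d_a(\sigma)^2=\sum_{v\in\mathcal V}(\bar v-\mu_a(v))^2 .
\]
If $a$ is a critical point and $d_a\le2\delta$, then $|\hat a-a|\le C\delta$ for large $N$.

\begin{lemm}[Unstable critical points]\label{l:saddle}
Let $a\ne a_*$ be a critical point, and let $z$ be smaller than the number that $a$ contributes to \eqref{e:limit}. For small $\delta$ and large $N$, every $f$ supported in $\{d_a\le2\delta\}$ satisfies $\cE(f)\ge z\|f\|^2$.
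\end{lemm}
\begin{proof}
All estimates are on $\{d_a\le2\delta\}$, with constants independent of $\delta$. For smooth $u$ we have $\cL\bar u=-\overline{L_{\hat a}u}$, and $L_{\hat a}u=L_au-\langle\hat a-a,\nabla u\rangle$ has $\mu_{\hat a}$-mean zero. For the chosen eigenfunctions this gives
\begin{equation}\label{e:Lu}
\cL\bar u=-Z_{L_au}+\langle\hat a-a,Z_{\nabla u}\rangle=-Z_{L_au}+O(\delta|Z|).
\end{equation}

If $a$ is nondegenerate, let $S_N$ consist of the critical point of $V_N$ near $a$. If $a=a_c$, let $S_N=\RR e_1$. In both cases
\begin{equation}\label{e:dist}
\dist(\hat a,S_N)\le C|\nabla V_N(\hat a)|\le C|Z| .
\end{equation}
For $a=a_c$ this holds because the part of $\nabla V_N(\hat a)$ orthogonal to $e_1$ is that of $\hat a$ multiplied by $1/\beta_N-m(|\hat a|)/|\hat a|$. This factor is bounded away from zero by \eqref{e:trans}.

For an unstable mode $u_j$, the function $a'\mapsto\mu_{a'}(u_j)$ takes a constant value $c_j$ on $S_N$. For $a=a_c$ this value is zero by parity. Put $X_j=\bar u_j-c_j$. By \eqref{e:dist}, $X_j=O(|Z|)$. The eigenvalue equation reads
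\begin{equation}\label{e:eig}
L_au_j=-k_ju_j+\beta\langle\tom,\mu_a(\nabla u_j)\rangle .
\end{equation}
Together with \eqref{e:Lu} it gives $k_jX_j-\cL X_j=\Psi_j(\hat a)+O(\delta|Z|)$, where
\[
\Psi_j(a')=k_j(\mu_{a'}(u_j)-c_j)+\beta\langle\nabla V_N(a'),\mu_a(\nabla u_j)\rangle .
\]
The function $\Psi_j$ vanishes on $S_N$. For $a=a_c$ we use here that $\mu_a(\nabla u_j)$ is orthogonal to $e_1$. Moreover,
\[
\nabla\Psi_j(a)\to k_j\mu_a(\tom u_j)+(1-\beta\Sigma(a))\mu_a(\nabla u_j)=0,
\]
as one sees by integrating \eqref{e:eig} against $\tom$. So $\nabla\Psi_j=O(\delta)$ within distance $C\delta$ of $a$, and \eqref{e:dist} yields
\begin{equation}\label{e:LX}
\cL X_j=k_jX_j+O(\delta|Z|).
\end{equation}

Suppose next that $a=a_c$ and $b>0$, and fix $0<b'<b$. By \eqref{e:Lu}, $\cL\bar u_0=-\partial_1V_N(\hat a)+O(\delta|Z|)$. On the negative $e_1$-axis we have $-\partial_1V_N\ge(h_N-h_c(\beta_N))/\beta_N$. The transverse derivatives of $\partial_1V_N$ vanish on this axis. Using \eqref{e:dist} again, we get
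\begin{equation}\label{e:L0}
\sqrt N\,\cL\bar u_0\ge b'/\beta-C\delta\sqrt N|Z| .
\end{equation}
In this case put $t=b'/(2\beta M_\parallel(r_c))$. In all other cases put $t=0$ and omit the terms containing $t$. Define
\[
\Phi=\frac N2\sum_jk_jX_j^2+t\sqrt N\,\bar u_0 .
\]
The averages of $\langle\nabla u_i,\nabla u_j\rangle$ are within $2\delta$ of their $\mu_a$-means, and the eigenfunctions are orthogonal. Therefore \eqref{e:LX} and \eqref{e:L0} give
\begin{align*}
\cL\Phi&\ge N\sum_jk_j^2X_j^2+\sum_jk_j+tb'/\beta-C\delta(1+N|Z|^2),\\
|\nabla\Phi|^2&\le N\sum_jk_j^2X_j^2+t^2M_\parallel(r_c)+C\delta(1+N|Z|^2).
\end{align*}
The quadratic terms cancel in the difference. By \eqref{e:hardy} and Lemma \ref{l:apriori},
\[
\cE(f)\ge\big(\vartheta(a)+tb'/\beta-t^2M_\parallel(r_c)\big)\|f\|^2-C\delta(\cE(f)+\|f\|^2).
\]
When $t\neq0$, the two terms containing $t$ add up to $b'^2/(4\beta^2M_\parallel(r_c))$. Choose first $b'$ close to $b$, or large if $b=\infty$, and then $\delta$ small.
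\end{proof}

\begin{lemm}[The minimum]\label{l:min}
Let $0<z<\kappa(a_*)$. For small $\delta$ and large $N$ there is a linear functional such that every $f$ in its kernel with support in $\{d_{a_*}\le2\delta\}$ satisfies $\cE(f)\ge(z-o(1))\|f\|^2$.
\end{lemm}
\begin{proof}
At $a=a_*$ we have $z<\gap(L_a)$, and \eqref{e:Aform} gives $1-zL_a^{-1}>\beta\Pi_a$. This is equivalent to the matrix inequality $\beta\mu_a(\tom(1-zL_a^{-1})^{-1}\tom^T)<1$. Since $(1-zL_a^{-1})^{-1}=1+z(L_a-z)^{-1}$, it says that $\nabla^2V(a_*)>zM_z(a_*)$. By continuity there is a ball $B$ around $a_*$ on which $z<\gap(L_a)$ and $\nabla^2V_N\ge zM_z$ for large $N$.

Let $\rho_B=\int_B\mu_a^{\otimes N}d\nu$, suppose that $\rho_B(f)=0$, and put $g(a)=\mu_a^{\otimes N}(f)$. The Brascamp--Lieb inequality on $B$ and Lemma \ref{l:prod} give
\[
z\int f^2d\rho_B=z\int_B(\Var_af+g^2)\,d\nu\le\int_B\Big(z\Var_af+\frac1N\langle\nabla g,M_z^{-1}\nabla g\rangle\Big)d\nu\le\cE(f).
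\]
The density of $\rho_B$ with respect to $\rho$ is $\mathbb P(a\in B\mid\sigma)$. For small $\delta$ it tends to one uniformly on $\{d_{a_*}\le2\delta\}$.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{e:limit}]
Fix $z>0$ below the right side of \eqref{e:limit}, and take $\delta$ small. Choose a partition $\chi_\infty^2+\sum_a\chi_a^2=1$, where $a$ runs over the critical points, $\chi_a=1$ on $\{d_a\le\delta\}$, and $\chi_a=0$ on $\{d_a\ge2\delta\}$. We take these to be fixed smooth functions of $(\bar v)_{v\in\mathcal V}$. The error in \eqref{e:ims} is then at most $C_\delta\|f\|^2/N$.

On the support of $\chi_\infty$ we have $|Z|\ge c_\delta$ for large $N$. Otherwise, along a subsequence, $Z\to0$ and $\hat a\to a$. Then $\nabla V(a)=0$ and $d_a\to0$, a contradiction. Lemma \ref{l:apriori} now gives $\cE(\chi_\infty f)\ge(c_\delta N-C)\|\chi_\infty f\|^2$. With Lemmas \ref{l:saddle} and \ref{l:min}, we obtain $\cE(f)\ge(z-o(1))\|f\|^2$ on a subspace of codimension at most one. The min-max principle gives $\liminf E_N\ge z$.
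\end{proof}

\subsection{The open gap: upper bound}
\begin{proof}[Proof of the upper bound in \eqref{e:limit}]
Let $a$ be a critical point of $V$; if $a=a_c$ we may assume $b<\infty$. Let $a_N\to a$ be a critical point of $V_N$. The exception is the case $a=a_c$ with $h_N>h_c(\beta_N)$, where we take $a_N=-r_c(\beta_N)e_1$. Then $-\beta_N\sqrt N\,\nabla V_N(a_N)\to pe_1$, with $p=b_+$ for $a=a_c$ and $p=0$ otherwise.

Let $\mathcal U\subset L^2(\mu_a)$ be spanned by the $\tom_i$ and by the eigenfunctions of $\cA_a$ whose eigenvalue is nonpositive or equal to $\kappa(a)$. Define $\xi=\xi(\sigma)\in\mathcal U$ by
\[
\langle\xi,v\rangle=\sqrt N(\bar v-\mu_{a_N}(v)),\qquad v\in\mathcal U .
\]
The density of $\rho$ with respect to $\mu_{a_N}^{\otimes N}$ is proportional to
\[
\exp\Big(\tfrac{\beta_N}2\langle\xi,\Pi_a\xi\rangle-\beta_N\sqrt N\sum_i\partial_iV_N(a_N)\langle\xi,\tom_i\rangle\Big).
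\]
Under $\mu_{a_N}^{\otimes N}$, the vector $\xi$ converges in law to a standard Gaussian on $\mathcal U$. The averages of $\langle\nabla v,\nabla v'\rangle$ converge in probability to $\langle v,\Gamma v'\rangle$, where $\Gamma$ is the compression of $L_a$ to $\mathcal U$. Put $Q=(1-\beta\Pi_a)|_{\mathcal U}$. For $f=G(\xi)$ with $G\in C_c^\infty(\mathcal U)$, the density above is bounded on the support of $f$. So, after a normalization independent of $G$, the pair $(\cE(f),\|f\|^2)$ converges to
\[
\Big(\int\langle\nabla G,\Gamma\nabla G\rangle\,w\,d\xi,\ \int G^2w\,d\xi\Big),\qquad w=e^{-\frac12\langle\xi,Q\xi\rangle+p\langle\xi,\tom_1\rangle}.
\]

Let $v_i$ be eigenvectors of $Q\Gamma$, orthonormal for $\langle\cdot,\Gamma\cdot\rangle$, with eigenvalues $\kappa_i$. In the coordinates $x_i=\langle\xi,v_i\rangle$ the limiting form is a sum of one-dimensional forms with weights $e^{-\kappa_ix_i^2/2+p_ix_i}$, where $p_i=p\langle\Gamma v_i,\tom_1\rangle$. Each is unitarily equivalent to
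\[
-\partial_x^2+\tfrac14(\kappa_ix-p_i)^2-\tfrac12\kappa_i .
\]
The bottom of its spectrum is $(-\kappa_i)_+$ if $\kappa_i\neq0$, and $p_i^2/4$ if $\kappa_i=0$. If $\kappa_i>0$, the next eigenvalue is $\kappa_i$.

If $u\in\mathcal U$ is an eigenfunction of $\cA_a$, then $L_au\in\mathcal U$, and hence $Q\Gamma u=\cA_au$. Also $Q\Gamma$ has as many negative and zero eigenvalues as $Q$, and so as many as $\cA_a$. The nonpositive eigenvalues of the two operators therefore agree. At $a_c$ the zero mode is $v_i=u_0/\sqrt{M_\parallel(r_c)}$. Since $m'(r_c)=1/\beta$, it has $p_i=p/(\beta\sqrt{M_\parallel(r_c)})$.

Fix $\epsilon>0$. At $a_*$ we obtain a two-dimensional trial space with Rayleigh quotients at most $\kappa(a_*)+\epsilon$, and a single trial function with quotient at most $\epsilon$. At $a\ne a_*$ we obtain a trial function whose quotient exceeds the contribution of $a$ to \eqref{e:limit} by at most $\epsilon$. Trial functions at different critical points have disjoint supports for large $N$. The min-max principle gives the upper bound.
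\end{proof}

\subsection{Which critical point determines the gap}
\begin{proof}[Proof of Theorem \ref{t:open}(i)--(iii)]
The operator $\cA_0$ equals $(n-1)(1-\beta/n)$ on linear functions, and it equals $-\Delta\ge2n$ on their orthogonal complement. This proves (i).

Let $h>0$, let $a=se_1$ be critical, and put $r=|s|$. Let $\varpi$ be the spectral measure of $L_a$ for the vector $\omega_2$, normalized to total mass one. Since $\mu_a(\omega_2^2)=m(r)/r$ and $|\nabla\omega_2|^2=1-\omega_2^2$, its arithmetic and harmonic means are
\[
t_+(r)=\frac r{m(r)}-1,\qquad t_-(r)=\frac{m(r)}{rM_\perp(r)}\le t_+(r).
\]
By \eqref{e:Aform} and \eqref{e:trans}, the Rayleigh quotient of $\cA_a$ at $L_a^{-1}\omega_2$ is $ht_-/s$. For $s<0$, equation \eqref{e:k} reads $(1+h/r)\int t(t+k)^{-1}d\varpi=1$, and Jensen's inequality gives $k\le ht_+/r$. With $r_*=|a_*|$, we have shown that
\begin{equation}\label{e:rates}
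\kappa(a_*)\le\frac{h\,t_+(r_*)}{r_*},\qquad \frac{h\,t_-(r)}r\le k\le\frac{h\,t_+(r)}r\quad\text{at }a=-re_1 .
\end{equation}

(ii) By \eqref{e:m} and $m'\le m/r$, we have
\[
t_+(r)\le T(r):=\tfrac n2-1+\sqrt{r^2+n^2/4}.
\]
The ratio $T(r)/r$ is strictly decreasing, and $r^2=(T+1)(T+1-n)$. Integration by parts along the rotation $\mathcal R=\omega_1\partial_2-\omega_2\partial_1$ gives $s\mu_a(u\omega_2)=\mu_a(\mathcal Ru)$. Hence
\[
r^2M_\perp\le\mu_a(\omega_1^2+\omega_2^2)\le\mu_a(1-\omega_3^2)=1-m/r,
\]
that is, $t_-\ge r^2/t_+\ge r^2/T$. Also $t_-\ge n-1$ by Lemma \ref{l:spin}(a).

It follows that $(n-1)t_-\ge T$. This is clear if $T\le(n-1)^2$. Otherwise $T+1-n>T(n-2)/(n-1)$, so that $(n-1)r^2>(n-2)T(T+1)>T^2$. For every critical point $a=-re_1$ we have $r<r_*$, and \eqref{e:rates} yields
\[
\vartheta(a)\ge(n-1)k\ge hT(r)/r>hT(r_*)/r_*\ge\kappa(a_*).
\]

(iii) Let $n=2$ and $\beta\to\infty$. Then $h_c<\beta$, $h_c\sim\beta$ and $r_c\to\infty$. As $r\to\infty$, the Bessel asymptotics give
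\[
t_+(r)/r=1-\frac1{2r}+O(r^{-2}),\qquad m'(r)=O(r^{-2}).
\]
The following estimates are uniform in $\beta/2\le h\le h_c$. Let $a=-r_1e_1$, with $r_1=r_c$ if $h=h_c$. Then $r_c\le r_1\le\beta-h\le\beta/2$, so
\begin{equation}\label{e:XY}
\vartheta(a)=k\le h-(1-o(1))\,h/\beta .
\end{equation}

At the minimum put $r=r_*\sim\beta+h$ and $z=\kappa(a_*)$. By \eqref{e:rates}, $z\le(\frac12+o(1))r$, whereas $\gap(L_{a_*})\sim r$. The eigenfunction can be taken even or odd in $\omega_2$. It is then proportional to $(L_{a_*}-z)^{-1}\tom_i$ with $i=1$ or $i=2$, and
\[
\beta\mu_{a_*}\big(\tom_iL_{a_*}(L_{a_*}-z)^{-1}\tom_i\big)=1 .
\]
For $i=1$ the left side is $O(\beta m'(r))=o(1)$, so $i=2$. Since $L_{a_*}\omega_2=(1+r\omega_1)\omega_2$, the variance of $\varpi$ is at most
\[
\frac r{m(r)}\,r^2\mu_{a_*}\big((1-\omega_1)^2\omega_2^2\big)=O(1).
\]
On the support of $\varpi$ we have $t-z\ge cr$. A second-order expansion at $t_+$ therefore gives
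\[
1=\Big(1-\frac hr\Big)\int\frac{t\,d\varpi}{t-z}=\Big(1-\frac hr\Big)\Big(\frac{t_+}{t_+-z}+O(r^{-2})\Big).
\]
Thus $z=ht_+/r+O(1/r)\ge h-(\frac13+o(1))h/\beta$. Comparison with \eqref{e:XY} shows that $\vartheta(a)<\kappa(a_*)$ for large $\beta$. For $h>h_c$ the limit in \eqref{e:limit} is $\kappa(a_*)$, which is continuous in $h$. So the limit jumps at $h_c$.
\end{proof}

\section{The critical regime}\label{s:crit}

\begin{proof}[Proof of Theorem \ref{t:crit}]
\emph{Reduction to $\Lambda_N$.} For $n=1$ this is Proposition \ref{p:deg1}, so let $n\ge2$. Lemma \ref{l:flat}, applied at a global minimum of $V_N$, gives $\Lambda_N=o(N)$. Since $A\ge n\gamma_n$, Proposition \ref{p:comp}(a) gives $E_N\ge(1-o(1))n\gamma_n\Lambda_N/N$.

Let $g$ be an eigenfunction for $\Lambda_N$ with $\int|\nabla g|^2d\nu=1$. The Hessian of $V_N$ is bounded, and $\nabla^2V_N\ge1/\beta_N-1/n=o(1)$ on all of $\RR^n$. Bochner's identity gives
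\[
\int|\nabla^2g|^2d\nu=\Lambda_N-N\int\langle\nabla g,\nabla^2V_N\nabla g\rangle\,d\nu=o(N).
\]
Applying \eqref{e:hardy} with $\Phi=-NV_N/2$ to each $\partial_ig$, we get $\int|\nabla V_N|^2|\nabla g|^2d\nu=O(1/N)$. Since $|\nabla V_N|\ge c_\delta$ for $|a|\ge\delta$, the probability measure $|\nabla g|^2d\nu$ concentrates at the origin. In Proposition \ref{p:comp}(b) with $R=1$ we therefore have $\varepsilon(g)^2=o(1/N)$, and
\[
\cE(f)\le(1+o(1))\frac{n\gamma_n}N,\qquad \Var_\rho f\ge\frac{1-o(1)}{\Lambda_N}.
\]
Hence $E_N\sim n\gamma_n\Lambda_N/N$, that is, $\lambda_N\sim\gamma_n\Lambda_N/N$.

\emph{The scaling window.} Let $n\ge1$ and $\ell^4=n^2(n+2)/N$. Up to a constant, $NV_N(\ell x)$ equals
\[
W_N(x)=N\Big(\frac{\ell^2|x|^2}{2n}-\psi(\ell x)\Big)-\frac{\tau_N}2|x|^2-\eta_Nx_1,
\]
where $\tau_N=N\ell^2(1/n-1/\beta_N)\to\tau$ and $\eta_N=N\ell h_N/\beta_N\to\eta$. By \eqref{e:m}, $W_N\to\frac14|x|^4-\frac\tau2|x|^2-\eta x_1$ in $C^2_{\rm loc}$. The number $\ell^2\Lambda_N$ is the second eigenvalue of $-\Delta+Q_N$ with $Q_N=\frac14|\nabla W_N|^2-\frac12\Delta W_N$.

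By \eqref{e:m} and concavity, $r/n-m(r)\ge c\min(r^3,r)$ and $1-\Delta\psi(a)\le C\min(|a|^2,1)$. Put $y=\min(|x|^2,\ell^{-2})$. For $|x|$ and $N$ large we obtain $|\nabla W_N|\ge c|x|y$ and $\Delta W_N\le Cy$, and so $Q_N\ge|x|^2$. Lemma \ref{l:schr} gives $\ell^2\Lambda_N\to\mathfrak e_n(\tau,\eta)$. Since $N\ell^2=n\sqrt{(n+2)N}$, the theorem follows.
\end{proof}

\appendix
\section{Estimates for a single spin}

\begin{proof}[Proof of Lemma \ref{l:spin}]
(a) For $n=1$, the nonzero eigenvalue of $L_a$ is $4\cosh^2a$ and $\Sigma(a)=\cosh^{-2}a$.

Let $n\ge2$ and $a=re_1$ with $r\ge0$. Decompose by the degree of the spherical harmonics in $(\omega_2,\dots,\omega_n)$. The Dirichlet form increases with the degree. So it suffices to consider eigenfunctions $\omega_2v(\omega_1)$ and nonconstant eigenfunctions $u(\omega_1)$; in the second case put $v=u'$. A computation shows that $v$ is smooth on $[-1,1]$ and is an eigenfunction, with the same eigenvalue, of
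\[
H_j=-(1-t^2)\partial_t^2+\big((n+1)t-r(1-t^2)\big)\partial_t+n-1+jrt ,
\]
with $j=1$ and $j=2$ respectively. For $\alpha=-jr/(n+1)\in[-r,0]$ we have
\[
e^{-\alpha t}H_je^{\alpha t}=n-1-\alpha(\alpha+r)(1-t^2)\ge n-1 .
\]
Evaluate the eigenvalue equation at a positive maximum of $\pm ve^{-\alpha t}$ on $[-1,1]$. At the endpoints the second-order term vanishes and the drift has the right sign. The eigenvalue is therefore at least $n-1$. Finally, $M(a)\le\Sigma(a)/\gamma_n\le1/(n\gamma_n)$, with equality at $a=0$.

(b) Let $W=-t_j\Theta_j(\omega_1)$, fix a small $\epsilon>0$, and let $j$ be large. On a small cap around $e_1$ we have $\nabla^2W\ge(1-\epsilon)t_j$. So functions supported there with mean zero have Rayleigh quotient at least $(1-\epsilon)t_j$. Outside the cap of half the radius, use \eqref{e:hardy} with $\Phi=-(1-\epsilon)W$. Near $-e_1$ we have $-\Delta W\ge(1-\epsilon)t_j$, and elsewhere $|\nabla W|^2\ge ct_j^2$ dominates. The quotient of functions supported in this region is thus at least $(1-\epsilon)^2t_j$. The error in \eqref{e:ims} is bounded, so the min-max principle gives the first claim. For the second, the trial function $\omega_2$ gives $\gap(L_{te_1})\le t/m(t)-1\sim t$.
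\end{proof}

\end{document}
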